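\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rearrangement on compact abelian groups]{Rearrangement on Compact Abelian Groups:\\ Graphs, Short Cycles, and Power Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Brascamp--Lieb--Luttinger rearrangement problem on a compact connected abelian group, for products of functions of the differences $x_i-x_j$ along the edges of a graph. We prove that centered arcs in the circle are extremal whenever the cycles of total mass at most $2$ span the cycle space. This settles the problem for every graph when the sets are small, for complete graphs up to density $2/3$, and for complete bipartite graphs and lattice boxes up to density $1/2$. The proof passes through a sharp inequality in $\Z/p\Z$. We also treat series and parallel compositions of such graphs, in which long cycles are unrestricted. The problem for all graphs at all densities remains open.
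\end{abstract}

\maketitle

\section{Introduction}

The inequality of Rogers \cite{Rogers} and of Brascamp, Lieb, and Luttinger \cite{BLL} says that the integral of a product of nonnegative functions of linear forms on $\R^n$ does not decrease under symmetric decreasing rearrangement. Its simplest nontrivial case is the Riesz--Sobolev inequality for three functions of $x$, $y$, and $x+y$. The corresponding problem for periodic functions goes back to Luttinger \cite{Luttinger} and to Friedberg and Luttinger \cite{FL}.

The periodic problem is well understood for three functions. Baernstein proved the Riesz--Sobolev inequality on the circle \cite{Baernstein}. Christ and Iliopoulou, building on an inequality of Tao \cite{Tao}, extended it to all compact connected abelian groups \cite[Theorems~1.1 and~1.5]{CI}. The counterparts modulo a prime are Pollard's theorem \cite{Pollard} and Lev's theorem on the number of solutions of one linear equation \cite{Lev}. Polarization treats more functions, provided that the kernels coupling the variables are already symmetric decreasing \cite{BT,BS}. In this paper, we allow arbitrary kernels on graphs with many overlapping cycles.

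Let $G$ be a compact connected abelian group with Haar probability measure, and let $\T=\R/\Z$. Let $\Gamma=(V,E)$ be a finite connected graph with $n\geq2$ vertices. Multiple edges are allowed, but loops are not. We orient each edge $e$ from $e^-$ to $e^+$ and write $(\delta x)_e:=x_{e^+}-x_{e^-}$. For measurable functions $f_e\colon G\to[0,1]$, set
\[
 \Lambda_G(f):=\int_{G^V}\prod_{e\in E}f_e\bigl((\delta x)_e\bigr)\,dx,
 \qquad \mu_e:=\int_G f_e .
\]
Let $I_a\subseteq\T$ denote the arc $[-a/2,a/2]$. The problem is to decide whether
\begin{equation}\label{eq:problem}
 \Lambda_G(f)\leq\Lambda_{\T}\bigl((\one_{I_{\mu_e}})_{e\in E}\bigr).
\end{equation}
The Riesz--Sobolev inequality is the case of a triangle, and iterating it handles series--parallel graphs. To our knowledge, the literature does not contain \eqref{eq:problem} for the complete graph $K_4$, even for six subsets of $\T$ of arbitrarily small measure.

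Call a cycle $C$ of $\Gamma$ \emph{short} if $\sum_{e\in C}\mu_e\leq2$. We say that $\mu$ is \emph{nonwinding} if the short cycles span the cycle space of $\Gamma$ over $\Q$. The name reflects the fact that a map $V\to\T$ whose increments lie in the interiors of the arcs $I_{\mu_e}$ has winding number zero along every short cycle. Fix a vertex $o$, and define the polytope
\[
 P(\mu):=\{t\in\R^V\mid t_o=0,\ |(\delta t)_e|\leq\mu_e/2\text{ for all }e\in E\}\subseteq\R^{n-1}.
\]
Our main theorem proves \eqref{eq:problem} for every graph in the nonwinding range.

\begin{theorem}\label{thm:compact}
If $\mu$ is nonwinding, then
\[
 \Lambda_G(f)\leq\vol P(\mu)=\Lambda_{\T}\bigl((\one_{I_{\mu_e}})_{e\in E}\bigr).
\]
\end{theorem}

Equality is attained on every nontrivial $G$, by pulling back the arcs along a nontrivial character. If the cycle space is spanned by cycles of length at most $g$, then the hypothesis holds as soon as every $\mu_e\leq2/g$. One may take $g=n$ for any graph, $g=3$ for chordal graphs, and $g=4$ for complete bipartite graphs and for boxes in $\Z^d$. For example, every measurable $A\subseteq G$ of measure $a\leq2/3$ satisfies
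\begin{equation}\label{eq:clique}
 \int_{G^n}\prod_{i<j}\one_A(x_i-x_j)\,dx\leq n\,(a/2)^{n-1}.
\end{equation}
The threshold $2/3$ is optimal for this formula, as explained in Remark~\ref{rem:threshold}. The usual form of the inequality, for unbounded functions and their rearrangements, is given in Remark~\ref{rem:functions}.

Theorem~\ref{thm:compact} rests on an exact statement modulo a prime. For nonnegative integers $k=(k_e)_{e\in E}$, let
\[
 X(\Gamma,k):=\{h\in\Z^V\mid h_o=0,\ |(\delta h)_e|\leq k_e\text{ for all }e\in E\}.
\]

\begin{theorem}\label{thm:prime}
Let $p$ be an odd prime, and let $A_e\subseteq\F_p$ satisfy $|A_e|\leq2k_e+1\leq p$. Suppose that the cycles $C$ with $\sum_{e\in C}k_e<p$ span the cycle space of $\Gamma$ over $\F_p$. Then
\[
 \#\{x\in\F_p^V\mid x_o=0,\ (\delta x)_e\in A_e\text{ for all }e\in E\}\leq|X(\Gamma,k)|,
\]
with equality when $A_e=\{-k_e,\dots,k_e\}$ for all $e$.
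\end{theorem}

The hypothesis involves only a spanning set of cycles. Thus $p$ may stay fixed while the graph grows, and the sets may have positive density. This is what allows the passage to compact groups with the threshold stated above.

Our last theorem permits winding. A \emph{network} is a graph with masses $\mu_e$ and two distinct terminals $s,t$. It is \emph{basic} if $\mu$ is nonwinding and some path from $s$ to $t$ has total mass at most $1$. A single edge of any mass is basic.

\begin{theorem}\label{thm:compose}
The inequality \eqref{eq:problem} holds for every network obtained from basic networks by series and parallel compositions.
\end{theorem}

For instance, this applies to a ring of any number of copies of $K_4$, glued at vertices, when all masses are at most $2/3$.

These results fall short of \eqref{eq:problem} in full generality. The case of $K_4$ with all masses larger than $2/3$ is not covered. Remark~\ref{rem:wagner} shows that our algebraic bound can be strictly too large once the short cycles fail to span.

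We now describe the proofs. The solutions counted in Theorem~\ref{thm:prime} form a finite set of points. Passing to the top-degree forms of their equations bounds their number by the dimension of a graded algebra that depends only on the sizes of the sets. This comparison is standard \cite[Section~4.3]{KR}; it is applied to critical points of arrangements in \cite[Section~4]{CCZZ}. Here the graded algebra is defined by powers of linear forms, and we study it through its inverse system, as in \cite{AP,SX}. In characteristic zero, Sturmfels and Xu described this inverse system for a cycle and for $K_4$ \cite[Sections~2 and~3]{SX}. For an arbitrary graph we use a filtration that imitates Fourier--Motzkin elimination of a vertex. In characteristic $p$, the inverse system may contain additional elements, and we exclude them one short cycle at a time with the modular Clebsch--Gordan formula. For an earlier linear-algebraic approach to Pollard's theorem, see \cite{DG}. Theorem~\ref{thm:compact} then follows by sampling trigonometric polynomials on subgroups of prime order, a familiar transference device (compare \cite{CS}). Theorem~\ref{thm:compose} combines it with the inequality of Christ and Iliopoulou.

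\section{Preliminaries}

\subsection{Cycles and differences}

Let $K$ be a field, let $(\varepsilon_i)_{i\in V}$ be the standard basis of $K^V$, and put
\[
 H_V:=\Bigl\{u\in K^V\Bigm|\sum_{i\in V}u_i=0\Bigr\}.
\]
Since $\Gamma$ is connected, the linear map $D\colon K^E\to H_V$ sending the basis vector of $e$ to $\varepsilon_{e^+}-\varepsilon_{e^-}$ is surjective. Its kernel $Z_K$ is the \emph{cycle space}. A cycle, traversed in either direction, has a signed incidence vector in $Z_K$. The fundamental cycles of a spanning tree give a basis of $Z_K$ over every field.

The map $\delta$ is the transpose of $D$. It therefore identifies $\{x\in K^V\mid x_o=0\}$ with
\[
 Z_K^\perp=\{y\in K^E\mid\langle c,y\rangle=0\text{ for all }c\in Z_K\}.
\]

\subsection{Power ideals and inverse systems}

Fix $k=(k_e)$, and write $m_e:=2k_e+1$. In the polynomial ring $K[y]=K[y_e:e\in E]$, consider the ideal
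\[
 J:=\bigl(y_e^{m_e}:e\in E\bigr)+\bigl(\langle c,y\rangle:c\in Z_K\bigr),
\]
and set $R_K:=K[y]/J$.

\begin{lemma}\label{lem:points}
If $A_e\subseteq K$ and $|A_e|=m_e$ for all $e$, then
\[
 \#\{x\in K^V\mid x_o=0,\ (\delta x)_e\in A_e\text{ for all }e\}\leq\dim R_K.
\]
\end{lemma}

\begin{proof}
The left side is the cardinality of $Y:=Z_K^\perp\cap\prod_eA_e$. The polynomials $\prod_{a\in A_e}(y_e-a)$ and $\langle c,y\rangle$ vanish on $Y$, and their top-degree forms generate $J$. Hence every homogeneous element of $J$ agrees on $Y$ with a polynomial of smaller degree. By induction on the degree, homogeneous representatives of a basis of $R_K$ span the polynomial functions on $Y$. Every function on the finite set $Y$ is polynomial.
\end{proof}

Introduce a second set of variables $z_e$, and let
\[
 W_K:=\{F\in K[z]\mid\deg_{z_e}F\leq2k_e\text{ for all }e\in E\}.
\]
For $c\in K^E$, put $\partial_c:=\sum_ec_e\,\partial/\partial z_e$. We say that $F$ is \emph{$c$-invariant} if $F(z+tc)=F(z)$ in the polynomial ring $K[z,t]$. For a given $F$, the vectors $c$ with this property form a linear subspace of $K^E$. Define
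\begin{align*}
 W_K^{\mathrm{inv}}&:=\{F\in W_K\mid F\text{ is $c$-invariant for all }c\in Z_K\},\\
 W_K^{\mathrm{der}}&:=\{F\in W_K\mid\partial_cF=0\text{ for all }c\in Z_K\}.
\end{align*}
We always have $W_K^{\mathrm{inv}}\subseteq W_K^{\mathrm{der}}$, with equality in characteristic zero. In characteristic $p$ the inclusion can be strict, because $t^p$ has derivative zero.

\begin{lemma}\label{lem:duality}
If $K=\Q$, or if $K=\F_p$ and $m_e\leq p$ for all $e$, then $\dim R_K=\dim W_K^{\mathrm{der}}$.
\end{lemma}

\begin{proof}
Let $B:=K[y]/(y_e^{m_e}:e\in E)$ act on $W_K$ by $y_e\mapsto\partial/\partial z_e$. The pairing $(g,F)\mapsto(gF)(0)$ is diagonal in the monomial bases. Its diagonal entries are products of factorials $j!$ with $j<m_e$, so it is perfect. An element $F$ is orthogonal to $\langle c,y\rangle B$ precisely when $\partial_cF$ is orthogonal to $B$, that is, when $\partial_cF=0$. Thus $W_K^{\mathrm{der}}$ is dual to $R_K$.
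\end{proof}

\subsection{Jordan blocks in characteristic $p$}

For $1\leq m\leq p$, let $M_m$ be an $m$-dimensional $\F_p$-vector space equipped with a nilpotent operator having one Jordan block. On a tensor product of spaces with operators $N$ and $N'$, we use the operator $N\otimes1+1\otimes N'$. The following formula is classical.

\begin{theorem}[{\cite{Green}, \cite[Theorem~1]{Renaud}}]\label{thm:CG}
Let $1\leq m\leq m'\leq p$, and put $s:=\min(m,p-m')$. Then
\[
 M_m\otimes M_{m'}\cong M_p^{\oplus(m-s)}\oplus\bigoplus_{i=1}^{s}M_{m'-m+2i-1}.
\]
\end{theorem}

The references work with representations of $\Z/p\Z$. There the operator on $\F_p[y,y']/(y^m,y'^{\,m'})$ is multiplication by $y+y'+yy'$ rather than by $y+y'$. The ring automorphism $y'\mapsto y'(1+y)$ shows that the two Jordan types agree.

\section{Polynomials of bounded degree along roots}

The purpose of this section is to compute $\dim W_K^{\mathrm{inv}}$. The answer does not depend on the characteristic. We obtain an upper bound by removing one vertex at a time, and a lower bound by counting points over $\Q$.

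Let $K[H_V]$ be the symmetric algebra of the dual of $H_V$. For $P\in K[H_V]$ and $w\in H_V$, let $\deg_wP$ be the degree in $t$ of $P(u+tw)\in K[H_V][t]$. We have
\begin{equation}\label{eq:degrees}
 \deg_w(PP')=\deg_wP+\deg_wP',\qquad
 \deg_{w+w'}P\leq\deg_wP+\deg_{w'}P.
\end{equation}
The first identity holds because $K[H_V]$ is a domain. For the second, set $t=t'$ in $P(u+tw+t'w')$, which has degree $\deg_wP$ in $t$ and degree $\deg_{w'}P$ in $t'$. We abbreviate $\deg_{\varepsilon_i-\varepsilon_j}$ to $\deg_{ij}$.

Let $V$ be any nonempty finite set, and let $\kappa_{ij}=\kappa_{ji}$ be nonnegative integers for $i\neq j$ in $V$. Define
\begin{align*}
 \mathcal P(V,\kappa)&:=\{P\in K[H_V]\mid\deg_{ij}P\leq2\kappa_{ij}\text{ for all }i\neq j\},\\
 \mathcal X(V,\kappa)&:=\{h\in\Z^V/\Z\one\mid|h_i-h_j|\leq\kappa_{ij}\text{ for all }i\neq j\}.
\end{align*}

\begin{proposition}\label{prop:elimination}
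Over any field, $\dim\mathcal P(V,\kappa)\leq|\mathcal X(V,\kappa)|$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. Both sides equal $1$ when $|V|=1$. Otherwise, choose $v\in V$, and put $V':=V\setminus\{v\}$ and $b:=2\min_{i\in V'}\kappa_{vi}$. For $0\leq a\leq b$, define nonnegative integers
\[
 \kappa^{(a)}_{ij}:=\min\{\kappa_{ij},\ \kappa_{vi}+\kappa_{vj}-a\}
 \qquad(i\neq j\text{ in }V').
\]
It suffices to prove that
\begin{align}
 \dim\mathcal P(V,\kappa)&\leq\sum_{a=0}^b\dim\mathcal P(V',\kappa^{(a)}),\label{eq:recP}\\
 |\mathcal X(V,\kappa)|&=\sum_{a=0}^b|\mathcal X(V',\kappa^{(a)})|.\label{eq:recX}
\end{align}

The coordinate $u_v$ is a nonzero linear form on $H_V$, and its kernel is $H_{V'}$. Let $\mathcal F^a$ consist of the elements of $\mathcal P(V,\kappa)$ that are divisible by $u_v^a$. Suppose that $0\neq P=u_v^aP'\in\mathcal F^a$. Since $\deg_{vi}u_v=1$ for $i\in V'$, we have
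\[
 0\leq\deg_{vi}P'\leq2\kappa_{vi}-a.
\]
In particular, $\mathcal F^{b+1}=0$. For distinct $i,j\in V'$, we have $\deg_{ij}u_v=0$, so $\deg_{ij}P'\leq2\kappa_{ij}$. On the other hand, \eqref{eq:degrees} gives
\[
 \deg_{ij}P'\leq\deg_{iv}P'+\deg_{vj}P'\leq2(\kappa_{vi}+\kappa_{vj}-a).
\]
These bounds persist after restriction to $H_{V'}$. Hence $P\mapsto P'|_{H_{V'}}$ is a linear map $\mathcal F^a\to\mathcal P(V',\kappa^{(a)})$, and its kernel is $\mathcal F^{a+1}$. This proves \eqref{eq:recP}.

Next, let $h\in\Z^{V'}$ satisfy $|h_i-h_j|\leq\kappa_{ij}$ for distinct $i,j\in V'$. The admissible values of $h_v$ are the integers with
\[
 \max_{j\in V'}(h_j-\kappa_{vj})\leq h_v\leq\min_{i\in V'}(h_i+\kappa_{vi}).
\]
For $a\geq0$, there are at least $a+1$ such values if and only if
\[
 h_j-h_i\leq\kappa_{vi}+\kappa_{vj}-a\qquad\text{for all }i,j\in V'.
\]
The conditions with $i=j$ say that $a\leq b$. The remaining ones say that $h\in\mathcal X(V',\kappa^{(a)})$. Summing over $a$ and over the classes of $h$ gives \eqref{eq:recX}.
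\end{proof}

We return to the graph $\Gamma$.

\begin{proposition}\label{prop:invariants}
For $K=\Q$ and for $K=\F_p$, we have $\dim W_K^{\mathrm{inv}}=|X(\Gamma,k)|$.
\end{proposition}

\begin{proof}
Choose linear coordinates on $K^E$ adapted to $Z_K=\ker D$. In these coordinates one sees that a polynomial is $c$-invariant for all $c\in Z_K$ exactly when it equals $P\circ D$ for a unique $P\in K[H_V]$. Its degree in $z_e$ is then $\deg_{e^+e^-}P$.

Let $\kappa_{ij}$ be the minimum of $\sum k_e$ over the paths from $i$ to $j$. If $P\circ D\in W_K$, then \eqref{eq:degrees} gives $P\in\mathcal P(V,\kappa)$. The triangle inequality identifies $X(\Gamma,k)$ with $\mathcal X(V,\kappa)$. Proposition~\ref{prop:elimination} therefore yields $\dim W_K^{\mathrm{inv}}\leq|X(\Gamma,k)|$.

For the reverse inequality, apply Lemmas~\ref{lem:points} and~\ref{lem:duality} over $\Q$ with $A_e=\{-k_e,\dots,k_e\}$. They give
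\[
 |X(\Gamma,k)|\leq\dim W_\Q^{\mathrm{der}}=\dim W_\Q^{\mathrm{inv}}.
\]
Invariance under the fundamental cycles of a spanning tree is a system of linear equations in the coefficients of $F$. This system has integer coefficients and defines $W_K^{\mathrm{inv}}$ over every field. Its rank cannot increase modulo $p$, so $\dim W_{\F_p}^{\mathrm{inv}}\geq\dim W_\Q^{\mathrm{inv}}$.
\end{proof}

\section{A sharp bound modulo a prime}

This section contains the proof of Theorem~\ref{thm:prime}. We first count the Jordan blocks attached to a single cycle. We deduce that, along a cycle with $\sum k_e<p$, a vanishing derivative forces invariance. Proposition~\ref{prop:invariants} then applies to the whole graph.

Throughout, $p$ is odd, $K=\F_p$, and $m_e=2k_e+1\leq p$.

\begin{lemma}\label{lem:blocks}
For $C\subseteq E$, the number of Jordan blocks of $\bigotimes_{e\in C}M_{m_e}$ is
\[
 \#\Bigl\{(j_e)\in\Z^C\Bigm||j_e|\leq k_e,\ \sum_{e\in C}j_e\equiv0\pmod p\Bigr\}.
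\]
\end{lemma}

\begin{proof}
For odd $m\geq1$, put
\[
 [m]:=\sum_{|j|\leq(m-1)/2}q^j\in\Z[q]/(q^p-1).
\]
To a direct sum of blocks $M_m$ of odd size, assign the sum of the corresponding elements $[m]$. By Theorem~\ref{thm:CG}, such direct sums are closed under tensor products. We claim that the assignment is multiplicative.

Let $m\leq m'\leq p$ be odd, and put $s=\min(m,p-m')$. The identity
\[
 [m][m']=\sum_{i=1}^m[m'-m+2i-1]
\]
already holds for Laurent polynomials. If $s<m$, the terms with $i>s$ have indices
\[
 2p-m-m'+1,\ 2p-m-m'+3,\ \dots,\ m+m'-1,
\]
which are symmetric about $p$. Since $q^p=1$, we have $[p+2a]+[p-2a]=2[p]$ for $0\leq2a<p$. These terms thus add up to $(m-s)[p]$, in agreement with Theorem~\ref{thm:CG}. This proves the claim.

For $m\leq p$, the coefficient of $q^0$ in $[m]$ is $1$. Hence the number of blocks is the coefficient of $q^0$ in $\prod_{e\in C}[m_e]$, which is the stated count.
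\end{proof}

\begin{proposition}\label{prop:short}
Let $C$ be a cycle with signed incidence vector $c$, and suppose that $\sum_{e\in C}k_e<p$. If $F\in W_K$ and $\partial_cF=0$, then $F$ is $c$-invariant.
\end{proposition}

\begin{proof}
Expand $F$ in monomials in the variables $z_e$ with $e\notin C$. Each coefficient is killed by $\partial_c$, so we may assume that $\Gamma=C$.

After changing the signs of some $y_e$, the algebra $R_K$ is the cokernel of the nilpotent operator on $\bigotimes_{e\in C}M_{m_e}$. Its dimension is the number of Jordan blocks. In Lemma~\ref{lem:blocks} we have $|\sum j_e|<p$, so the congruence is equivalent to $\sum j_e=0$. The number of blocks is therefore $|X(C,k)|$. Lemma~\ref{lem:duality} and Proposition~\ref{prop:invariants} now give
\[
 \dim W_K^{\mathrm{der}}=\dim R_K=|X(C,k)|=\dim W_K^{\mathrm{inv}}.
\]
Since $W_K^{\mathrm{inv}}\subseteq W_K^{\mathrm{der}}$, the two spaces coincide.
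\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Enlarging the sets, we may assume that $|A_e|=m_e$. Let $F\in W_K^{\mathrm{der}}$. By Proposition~\ref{prop:short}, $F$ is invariant along every cycle with $\sum k_e<p$. These cycles span $Z_K$, so $F\in W_K^{\mathrm{inv}}$. By Lemmas~\ref{lem:points} and~\ref{lem:duality} and Proposition~\ref{prop:invariants}, the number of solutions is at most
\[
 \dim R_K=\dim W_K^{\mathrm{der}}=\dim W_K^{\mathrm{inv}}=|X(\Gamma,k)|.
\]

Now take $A_e=\{-k_e,\dots,k_e\}$. Reduction modulo $p$ sends $X(\Gamma,k)$ into the solution set. It is injective, because $m_e\leq p$ and $h$ is determined by $\delta h$. Hence equality holds.
\end{proof}

\begin{remark}\label{rem:wagner}
Without the spanning hypothesis, $\dim R_K$ can exceed the number of solutions for centered intervals. Let $p=5$ and $k_e=1$. Let $\Gamma$ have vertex set $\Z/8\Z$, with edges $r_i\colon i\to i+1$ for $0\leq i\leq7$ and $s_i\colon i\to i+4$ for $1\leq i\leq4$. The cycle space has the basis
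\begin{gather*}
 c_0=r_0+s_1-r_4+s_4,\qquad c_i=r_i+s_{i+1}-r_{i+4}-s_i\quad(1\leq i\leq3),\\
 \gamma=r_0+r_1+r_2+r_3+s_4.
\end{gather*}
Suppose that $y\in\{-1,0,1\}^E$ has all cycle sums divisible by $5$. Then $\langle c_i,y\rangle=0$ for each $i$. Since $\sum_ir_i=2\gamma-\sum_ic_i$, we also have $|\langle\gamma,y\rangle|\leq4$, so $\langle\gamma,y\rangle=0$. Thus centered intervals give exactly $|X(\Gamma,k)|$ solutions.

On the other hand, put $\sigma=\sum_iz_{s_i}$ and $\ell_i=z_{r_i}+z_{r_{i+4}}$, and consider
\[
 F=(2z_{r_0}-\sigma)(2z_{r_4}+\sigma)\,\ell_0\,\ell_1^2\,\ell_2^2\,\ell_3^2\in W_K.
\]
Each of the nine linear factors vanishes on $c_0,\dots,c_3$ and takes the value $1$ on $\gamma$. As $\partial_\gamma^5=0$, we get $\partial_\gamma^4F\in W_K^{\mathrm{der}}$. The coefficient of $t^5$ in $(\partial_\gamma^4F)(z+t\gamma)$ is $9\cdot8\cdot7\cdot6\neq0$, so this polynomial is not $\gamma$-invariant. Therefore $\dim R_K>|X(\Gamma,k)|$. This example limits the method; it is not a counterexample to \eqref{eq:problem}.
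\end{remark}

\section{Rearrangement on compact connected groups}

We now deduce Theorem~\ref{thm:compact}. We extend Theorem~\ref{thm:prime} from sets to functions, show that trigonometric polynomials have exact models in $\F_p$, and let $p$ tend to infinity. The notation $\Lambda_{\F_p}$ refers to the uniform probability measure on $\F_p$.

\begin{lemma}\label{lem:relaxed}
Let $p$ and $k$ satisfy the hypotheses of Theorem~\ref{thm:prime}. If $g_e\colon\F_p\to[0,1]$ and $\sum_{x\in\F_p}g_e(x)\leq2k_e+1$ for all $e$, then
\[
 \Lambda_{\F_p}(g)\leq p^{1-n}|X(\Gamma,k)|.
\]
\end{lemma}

\begin{proof}
For an integer $m$, the vertices of the polytope $\{g\in[0,1]^{\F_p}\mid\sum g\leq m\}$ are indicator functions of sets of size at most $m$. Indeed, two nonintegral coordinates can be perturbed in opposite directions. If there is exactly one, then $\sum g<m$, and it can be perturbed alone. Since $\Lambda_{\F_p}$ is linear in each $g_e$, the assertion follows from Theorem~\ref{thm:prime} and translation invariance.
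\end{proof}

\begin{lemma}\label{lem:model}
Let $F_e\colon G\to[0,1]$ be trigonometric polynomials. For every sufficiently large prime $p$, there are functions $g_e\colon\F_p\to[0,1]$ such that
\[
 \frac1p\sum_{x\in\F_p}g_e(x)=\int_GF_e\quad(e\in E),\qquad
 \Lambda_{\F_p}(g)=\Lambda_G(F).
\]
\end{lemma}

\begin{proof}
The dual group of $G$ is torsion-free because $G$ is connected. The characters occurring in the $F_e$ thus generate a free abelian group of some finite rank $r$. A basis defines a surjective homomorphism $G\to\T^r$, which preserves Haar measure and through which all the $F_e$ factor. We may therefore assume that $G=\T^r$.

The function $\Psi(x)=\prod_eF_e((\delta x)_e)$ is a trigonometric polynomial on $(\T^r)^V$. Let $\Xi\subseteq\Z^r$ be the finite set consisting of the frequencies of the $F_e$ and the components of the frequencies of $\Psi$. Choose $a\in\Z^r$ with $\langle a,\xi\rangle\neq0$ for all nonzero $\xi\in\Xi$. For a prime $p>\max_{\xi\in\Xi}|\langle a,\xi\rangle|$, define the homomorphism $\iota\colon\F_p\to\T^r$ by $\iota(x)=xa/p$. Every nontrivial character in $\Xi$ stays nontrivial after composition with $\iota$. Hence sampling along $\iota$ preserves the means of the $F_e$ and of $\Psi$, and we may take $g_e=F_e\circ\iota$.
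\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
If some $\mu_e=0$, all three quantities vanish. Assume that every $\mu_e>0$. Each $(\delta x)_e$ is Haar distributed, so functions with values in $[0,1]$ satisfy
\begin{equation}\label{eq:continuity}
 |\Lambda_G(f)-\Lambda_G(f')|\leq\sum_{e\in E}\|f_e-f'_e\|_1.
\end{equation}

Fix $0<\theta<\theta'<1$ and $\epsilon>0$. Approximate $\theta f_e$ in $L^1$ by continuous functions with values in $(0,1)$, and apply the Stone--Weierstrass theorem. This gives trigonometric polynomials $F_e\colon G\to[0,1]$ with
\[
 \|F_e-\theta f_e\|_1<\epsilon,\qquad\int_GF_e<\theta'\mu_e.
\]
For a prime $p$, put $k_e:=\lfloor\theta'\mu_ep/2\rfloor$. When $p$ is large, we have
\[
 p\int_GF_e\leq2k_e+1\leq p.
\]
Every short cycle $C$ satisfies $\sum_{e\in C}k_e\leq\theta'p<p$. The incidence vectors of the short cycles have rank $|E|-n+1$ over $\Q$, and hence also over $\F_p$ for large $p$. Lemmas~\ref{lem:relaxed} and~\ref{lem:model} therefore give
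\[
 \Lambda_G(F)\leq p^{1-n}|X(\Gamma,k)|\leq p^{1-n}\bigl|pP(\mu)\cap\Z^{n-1}\bigr|.
\]
The right side tends to $\vol P(\mu)$ as $p\to\infty$. By \eqref{eq:continuity},
\[
 \theta^{|E|}\Lambda_G(f)\leq\vol P(\mu)+|E|\epsilon.
\]
Letting $\epsilon\to0$ and $\theta\to1$ proves that $\Lambda_G(f)\leq\vol P(\mu)$.

Reduction modulo $\Z$ is injective on the interior of $P(\mu)$, since $|(\delta t)_e|<1/2$ there. It preserves volume and maps $P(\mu)$ into
\begin{equation}\label{eq:arcs}
 \{x\in\T^V\mid x_o=0,\ (\delta x)_e\in I_{\mu_e}\text{ for all }e\in E\}.
\end{equation}
Thus $\vol P(\mu)\leq\Lambda_\T((\one_{I_{\mu_e}})_e)$. The inequality already proved, applied to the arcs in $G=\T$, shows that equality holds. In particular, the image of $P(\mu)$ is the set \eqref{eq:arcs} up to a null set.
\end{proof}

\begin{remark}\label{rem:threshold}
For $\Gamma=K_n$ and $\mu_e=a$, the polytope $P(\mu)$ consists of the vectors with $t_o=0$ and $\max t-\min t\leq a/2$. Separating cases according to the smallest coordinate gives the volume $n(a/2)^{n-1}$, which proves \eqref{eq:clique}. If $n\geq3$ and $2/3<a\leq1$, the arc $I_a$ violates \eqref{eq:clique}. Indeed, configurations clustered around all three points $0,1/3,2/3$ lie in \eqref{eq:arcs} but not in the image of $P(\mu)$, and they have positive measure.
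\end{remark}

\begin{remark}\label{rem:functions}
Let $f_e\colon G\to[0,\infty)$ be measurable. Let $f_e^\star$ be the symmetric decreasing function on $\T$ that is equimeasurable with $f_e$. If the measures of the sets $\{f_e>0\}$ are nonwinding, then $\Lambda_G(f)\leq\Lambda_\T(f^\star)$. To see this, write $f_e=\int_0^\infty\one_{\{f_e>\tau\}}\,d\tau$ and apply Theorem~\ref{thm:compact} to the level sets. Decreasing the masses preserves the nonwinding condition.
\end{remark}

\section{Series and parallel compositions}

It remains to prove Theorem~\ref{thm:compose}. Theorem~\ref{thm:compact} gives a majorization for the two-point function of a basic network, and we show that this majorization survives both kinds of composition.

We call a bounded nonnegative function $\psi$ on $\T$ \emph{symmetric decreasing} if its superlevel sets are centered arcs, up to null sets. Such a function is a nonnegative superposition of the functions $\one_{I_a}$. This class is closed under products. It is also closed under convolution, because the overlap of two arcs decreases with the distance between their centers.

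\begin{definition}
Let $\varphi$ be a bounded nonnegative measurable function on $G$, and let $\psi$ be symmetric decreasing. We write $\varphi\prec\psi$ if
\[
 \int_G\varphi g\leq\int_{I_a}\psi
\]
for every measurable $g\colon G\to[0,1]$, where $a=\int_Gg$.
\end{definition}

The relation is unchanged if $\varphi$ is replaced by $\check\varphi(x):=\varphi(-x)$. In this notation, the inequality of Christ and Iliopoulou \cite[Theorem~1.5]{CI} states that
\begin{equation}\label{eq:CI}
 g*g'\prec\one_{I_a}*\one_{I_{a'}}
\end{equation}
for all measurable $g,g'\colon G\to[0,1]$ with integrals $a,a'$.

\begin{lemma}\label{lem:majorization}
If $\varphi_1\prec\psi_1$ and $\varphi_2\prec\psi_2$, then $\varphi_1\varphi_2\prec\psi_1\psi_2$ and $\varphi_1*\varphi_2\prec\psi_1*\psi_2$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:pairing}
 \int_G\varphi_1\varphi_2\leq\int_\T\psi_1\psi_2.
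\end{equation}
Decomposing $\varphi_2$ into level sets gives $\int_G\varphi_1\varphi_2\leq\int_\T\psi_1\varphi_2^\star$. For each $a$, we have $\int_{I_a}\varphi_2^\star=\int_G\varphi_2g$ for a suitable function $g=\one_{\{\varphi_2>\tau\}}+\lambda\one_{\{\varphi_2=\tau\}}$ with $0\leq\lambda\leq1$ and integral $a$. Hence $\int_{I_a}\varphi_2^\star\leq\int_{I_a}\psi_2$. Since $\psi_1$ is a superposition of centered arcs, \eqref{eq:pairing} follows.

Now let $g,g'\colon G\to[0,1]$ have integrals $a,a'$. Since $\int gg'\leq\min(a,a')$, we have $\varphi_2g\prec\psi_2\one_{I_a}$. Pairing this with $\varphi_1\prec\psi_1$ in \eqref{eq:pairing} proves the assertion for products.

For convolutions, \eqref{eq:CI} and \eqref{eq:pairing} give
\[
 \int_G(\check\varphi_2*g)\,g'=\int_G\check\varphi_2\,(\check g*g')
 \leq\int_\T\psi_2\,(\one_{I_a}*\one_{I_{a'}})=\int_{I_{a'}}\psi_2*\one_{I_a}.
\]
Thus $\check\varphi_2*g\prec\psi_2*\one_{I_a}$. Applying \eqref{eq:pairing} once more, we obtain
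\[
 \int_G(\varphi_1*\varphi_2)\,g=\int_G\varphi_1\,(\check\varphi_2*g)
 \leq\int_\T\psi_1\,(\psi_2*\one_{I_a})=\int_{I_a}\psi_1*\psi_2.\qedhere
\]
\end{proof}

For a network with terminals $s,t$, let $\Phi_f(x)$ be the integral of the product defining $\Lambda_G(f)$ over the nonterminal variables, with $x_s=x$ and $x_t=0$. Let $\Phi^\star$ be the corresponding function on $\T$ for the arcs $I_{\mu_e}$.

\begin{lemma}\label{lem:basic}
For a basic network, $\Phi^\star$ is symmetric decreasing and $\Phi_f\prec\Phi^\star$.
\end{lemma}

\begin{proof}
We may assume that all masses are positive and that $o=t$. The path of mass at most $1$ confines the $s$-coordinate on $P(\mu)$ to $[-1/2,1/2]$. By the last assertion in the proof of Theorem~\ref{thm:compact}, $\Phi^\star(x)$ is, for almost every $x$ in this interval, the volume of the slice of $P(\mu)$ with $s$-coordinate $x$. The polytope is convex and centrally symmetric. By the Brunn--Minkowski inequality, its slice volumes form an even log-concave function, so $\Phi^\star$ is symmetric decreasing.

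Given $g\colon G\to[0,1]$ with integral $a$, add an edge from $t$ to $s$ carrying $g$. Together with the path above, it forms a cycle of mass at most $2$. The enlarged system of masses is therefore nonwinding, and Theorem~\ref{thm:compact} gives $\int_G\Phi_fg\leq\int_{I_a}\Phi^\star$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compose}]
Parallel composition multiplies the functions $\Phi_f$, and series composition convolves them. The same holds for $\Phi^\star$. By Lemmas~\ref{lem:majorization} and~\ref{lem:basic} and induction, every network in the theorem satisfies $\Phi_f\prec\Phi^\star$. Testing against $g=1$ gives
\[
 \Lambda_G(f)=\int_G\Phi_f\leq\int_\T\Phi^\star=\Lambda_\T\bigl((\one_{I_{\mu_e}})_{e\in E}\bigr).\qedhere
\]
\end{proof}

\end{document}
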